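\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zt}{\widehat{\mathbb Z}_3}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\begin{document}
\begin{center}{\Large\bf Complete classification of torsion of elliptic curves\\ over cyclotomic fields of 3-power conductor}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Najman determined the torsion groups of elliptic curves over $\Q(i)$ and $\Q(\zeta_3)$. We extend the second classification to $\Q(\zeta_{3^n})$ for every $n$, and to the union of these fields. The curves are not assumed to have rational coefficients. Exactly 21 groups appear over $\Q(\zeta_9)$, and exactly 22 over each larger field of the tower.
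\end{abstract}
{\renewcommand{\thefootnote}{}\footnotetext{Mathematics subject classification (2020) 11G05, 11G18, 11F67}}

\section{Introduction}

The torsion subgroup $E(K)_{tors}$ of an elliptic curve $E$ over a number field $K$ is finite, and one would like to list the groups that occur for a given $K$. We write $\Z_m$ for the cyclic group of order $m$. For $K=\Q$ the list is given by Mazur's Theorem \cite{M1}: it consists of $\Z_m$ for $m=1,\dots,10,12$ and $\Z_2\oplus\Z_{2m}$ for $m=1,\dots,4$. The next fields to be settled were the two quadratic cyclotomic fields.

\begin{theorem}[Najman, \cite{N1}]\label{najman}
Apart from the groups in Mazur's Theorem, the only possible torsion group of an elliptic curve over $\Q(i)$ is $\Z_4\oplus\Z_4$, and the only possible ones over $\Q(\zeta_3)$ are $\Z_3\oplus\Z_3$ and $\Z_3\oplus\Z_6$.
\end{theorem}

The list has since been found for $\Q(\zeta_5)$ by Bruin and Najman \cite{BN}, and for $\Q(\sqrt d)$ with $|d|<800$ by Banwait and Derickx \cite{BD}. It is also known when $K$ varies over all fields of a fixed degree at most $6$ (see \cite{DN,N3}). For example, 48 groups occur over sextic fields \cite{N3}, but this does not say which of them occur over $\Q(\zeta_9)$. Infinite cyclotomic towers were studied by Chou, Daniels, Krijan and Najman \cite{CDKN}, Gu\v zvi\'c and Krijan \cite{GK}, and Gu\v zvi\'c and Vukorepa \cite{GV}. These papers concern curves with rational coefficients, for which the classification of rational isogenies is available.

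We treat all elliptic curves over all the fields
$$K_n=\Q(\zeta_{3^n}),\qquad K_\infty=\bigcup_n K_n .$$

\begin{theorem}\label{main}
\begin{itemize}
\item[(i)] The groups that appear as $E(K_2)_{tors}$ for an elliptic curve $E$ over $K_2=\Q(\zeta_9)$ are exactly the groups in Mazur's Theorem and
$$\Z_{20},\quad \Z_{21},\quad \Z_2\oplus\Z_{10},\quad \Z_3\oplus\Z_3,\quad \Z_3\oplus\Z_6,\quad \Z_3\oplus\Z_9 .$$
\item[(ii)] Let $3\le n\le\infty$. The groups that appear as $E(K_n)_{tors}$ for an elliptic curve $E$ over $K_n$ are exactly the groups in (i) and $\Z_{27}$.
\end{itemize}
\end{theorem}

The main step is to show that a point of $X_1(N)$ over $K_n$ is already defined over $K_{n-1}$, so that Theorem \ref{najman} eventually applies. The criterion for this, in Section 2, adapts Mazur's formal immersion argument \cite{M2} to a twisted form of Merel's winding quotient \cite{Me}. It needs non-zero twisted $L$-values for every $n$. We obtain them in Section 3 from paths whose length in Manin symbols does not depend on $n$; compare Parent's use of Manin symbols in \cite{Pa}. Sections 4--6 exclude the groups that are not listed, and Section 7 realizes the others.

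We write $\Zt$ for the $3$-adic integers and $\omega$ for a primitive cube root of unity. Newforms have weight $2$. Data on elliptic curves and newforms of small level are taken from \cite{Cr,LM}; all other calculations can be done by hand. We use \emph{Kato's theorem} \cite[Corollary 14.3]{Ka}: if a newform $g$ has $L(g,1)\ne0$, then the attached abelian variety $A_g$ has rank $0$ over $\Q$.

\section{Points of $X_1(N)$ descend along the tower}

In this section $N\ge5$ is prime to $3$. Let $X$ be the model of $X_1(N)$ over $\Z[1/N]$ that classifies elliptic curves with an embedding of $\mu_N$. It is isomorphic to the usual model through $(E,P)\mapsto(E/\langle P\rangle,E[N]/\langle P\rangle)$. The Tate curve gives a rational cusp $\infty$ with local parameter $q$. Let $J$ be the Jacobian of $X$, and map $X$ to $J$ using $\infty$.

The first lemma is a relative of Vatsal's theorem on multiplicative subgroups of $J_0(N)$ \cite{Va}. We deduce it from the unbounded denominators theorem of Calegari, Dimitrov and Tang \cite[Theorem 1.0.1]{CDT}: a modular form for a finite index subgroup of $SL_2(\Z)$ with Fourier coefficients in $\Z$ is modular for a congruence subgroup. That theorem is applied to $J_1(N)$ in a similar way in \cite{NN}, where the argument is adapted from work of Chi, Liu and Nie.

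\begin{lemma}\label{unram}
The Galois module $J[3]$ has no non-zero quotient that is unramified at $3$.
\end{lemma}
\begin{proof}
Let $V$ be a quotient unramified at $3$. It is the kernel of an isogeny $J'\to J$ over $\Q$. The pull-back $Y\to X$ is a geometrically connected $V$-torsor with a rational point $y_0$ above $\infty$. It corresponds to a subgroup $\Gamma\subseteq\Gamma_1(N)$ of index $\#V$ that contains all the unipotent elements. Choose a generator $h$ of $\Q(Y)$ over $\Q(X)$ that is integral over $\Z[j]$. We claim that the expansion of $h$ at $y_0$, which lies in $\Q((q))$, is $p$-integral for every prime $p$.

It is enough to show that $y_0$ extends to a section of $Y$ over $R=\mathcal O[[q]][1/p]$, where $\mathcal O$ is the ring of integers of some finite extension $F$ of $\Q_p$. Indeed, $h$ then lies in $R[1/q]$ and is integral over the normal ring $\mathcal O[[q]][1/q]$.

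For $p=3$, Raynaud's theorem \cite{Ra} says that a finite flat commutative group scheme over $\Zt$ is determined by its generic fibre. Hence $J'\to J$ is \'etale over $\Zt$, and Hensel's lemma gives the section. For $p\ne3$, choose $F$ so that $V$ becomes a power of $\mu_3$. The ring $R$ is a principal ideal domain with unit group $F^*\times(1+q\mathcal O[[q]])$, and the second factor is $3$-divisible. By Kummer theory, a $\mu_3$-torsor over $R$ that is trivial at $q=0$ is trivial. This proves the claim.

Applying \cite{CDT} to $\Delta^kh$ for large $k$, we see that $\Gamma$ is a congruence subgroup. Its cusp widths divide $N$, so it contains $\Gamma(N)$ by Wohlfahrt's theorem \cite{Wo}. It also contains $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Thus $\Gamma=\Gamma_1(N)$ and $V=0$.
\end{proof}

For any level $N$ and $n\ge2$, call $(N,n)$ \emph{good} if for each $\epsilon=\pm1$ there are a newform $f$ of level dividing $N$ and a character $\chi$ of conductor $3^n$ with $\chi(-1)=\epsilon$ and $L(f\otimes\chi,1)\ne0$. Recall that $K_n$ has a single prime above $3$, with residue field $\F_3$.

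\begin{lemma}\label{descent}
Let $(N,n)$ be good and let $x\in X(K_n)$. Suppose that a tangent vector $\tau$ to $X_{\F_3}$ at the reduction of $x$ generates $\Lie(J_{\F_3})$ as a module over $\End_\Q J$. Then $x\in X(K_{n-1})$.
\end{lemma}
\begin{proof}
Let $v$ be the normalized valuation of $K_n$ above $3$, let $\m$ be the maximal ideal of the completion, and put $e=3^{n-1}=v(3)/2$. The group $G=\Gal(K_n/\Q)$ is generated by complex conjugation $\iota$ and an element $\gamma$ of order $e$. On $\m^j/\m^{j+1}$, $\gamma$ acts trivially and $\iota$ acts by $(-1)^j$. The element $\sigma=\gamma^{e/3}$ generates $\Gal(K_n/K_{n-1})$ and acts trivially modulo $\m^e$.

For an abelian variety $B/\Q$ with good reduction at $3$, let $\Lie B$ be its Lie algebra over $\Zt$. Let $B_j$ be the group of its points over the completion of $K_n$ that vanish modulo $\m^j$. For $j\ge1$ we have $B_j/B_{j+1}=\Lie B\otimes\m^j/\m^{j+1}$, compatibly with homomorphisms and with $G$. The formal logarithm shows that $B_j$ is torsion-free for $j>e$.

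Suppose that $\sigma x\ne x$. Write the completed local ring of $X$ at the reduction of $x$ as $\Zt[[t]]$, and take $\tau=\partial/\partial t\in\Lie J$. Put $z=\sigma t(x)-t(x)\ne0$ and $k=v(z)\ge e$. In the formal group of $J$, the difference of the points with parameters $t'$ and $t$ is $(t'-t)(\tau+\cdots)$, where the dots denote power series over $\Zt$ without constant term. Hence $[\sigma x-x]$ lies in $J_k$, with class $\tau\otimes z$.

We next construct a quotient of rank $0$. Let $\Lambda=\Z[\xi]$, where $\xi$ is a root of unity of order $e$, and put $\pi=1-\xi$ and $\omega=\xi^{e/3}$. Define $\rho:G\to\Lambda^*$ by $\rho(\gamma)=\xi^{-1}$ and $\rho(\iota)=(-1)^k$. Let $A=J\otimes_\Z\Lambda$, a power of $J$, and let $A^\rho$ be its twist with
$$A^\rho(\Q)=\{P\in A(K_n): gP=\rho(g)P\text{ for all }g\in G\}.$$
The conjugates of $\rho$ are all the characters of conductor $3^n$ and parity $(-1)^k$. By Faltings' isogeny theorem, $A_{f\otimes\chi}$ is an isogeny factor of $A^\rho$ for each such $\chi$ and each newform $f$ of level dividing $N$. As $(N,n)$ is good, Kato's theorem shows that one of these factors has rank $0$.

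So the sum $C^\rho$ of all $\Q$-simple abelian subvarieties of $A^\rho$ of positive rank is a proper subvariety, and $A^\rho/C^\rho$ has rank $0$. The variety $C^\rho$ is stable under $R=\End_\Q J\otimes\Lambda$, so it is the twist of an $R$-stable abelian subvariety $C$ of $A$. Put $B=A/C$ and $L=\Lie B$. Then $L$ is free of some rank $r\ge1$ over $\Lambda\otimes\Zt$. The map $\Lie A\to L$ is onto, because $C$ is connected and $3$ is an odd prime of good reduction \cite[Corollary 1.1]{M2}. Hence $\tau$ generates $L/3L$ over $R$. In particular $\tau\notin\pi L$.

Let $P\in B(K_n)$ be the image of
$$\sum_{g\in G}\rho(g)^{-1}[gx-\infty]=\bigl(1+(-1)^k\iota\bigr)\Bigl(\sum_{0\le j<e/3}\xi^j\gamma^j\Bigr)\,\omega^2(\sigma-\omega)\,[\sigma x-x].$$
It satisfies $gP=\rho(g)P$, so it is a torsion point. By the right-hand side it lies in $B_k$, with class
\begin{equation}\label{lead}
2\cdot\frac{1-\omega}{\pi}\cdot\omega^2(1-\omega)\;\tau\otimes z=-\frac6\pi\,\tau\otimes z\neq0 .
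\end{equation}
Thus $B_k$ has torsion, which forces $k=e$. In particular $k$ is odd.

The torsion module $M=RP$ injects into $B_e/B_{e+1}$. By \eqref{lead}, its image is isomorphic to $(3/\pi)L/3L$. So $M$ has order $3^r$ and is killed by $\pi$. The group $G$ acts on it through $\rho$ modulo $\pi$, and therefore $M\simeq\mu_3^r$. By Raynaud's theorem, the finite flat group scheme $B[\pi]$ over $\Zt$ contains $\mu_3^r$.

The identity component of the special fibre of $B[\pi]$ is killed by $3$. It is the product of a multiplicative and a unipotent group, and its Lie algebra $\ker(\pi\mid L/3L)$ has dimension $r$. It must therefore equal $\mu_3^r$. As $B[\pi]$ has order $3^{2r}$, the Galois module $B[\pi]/M$ is non-zero and unramified at $3$. But in terms of $3$-adic Tate modules, $B[\pi]\simeq TB/\pi TB$ is a quotient of $TA/\pi TA=J[3]$. This contradicts Lemma \ref{unram}.
\end{proof}

\section{The twisted $L$-values cannot all vanish}

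Now let $N\ge5$ be arbitrary, and let $H$ be the first homology of $X_1(N)(\mathbb C)$ relative to the cusps. For $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL_2(\Z)$, the class $[c,d]$ of the path $\{b/d,a/c\}$ depends only on $c,d$ modulo $N$. By Manin \cite{Man}, these classes generate $H$, with the defining relations
\begin{equation}\label{manin}
[c,d]=-[d,-c],\qquad [c,d]=[c,c+d]+[c+d,d].
\end{equation}
Complex conjugation $u\mapsto\bar u$ sends $[c,d]$ to $[-c,d]$. A \emph{path of level $n\ge2$} is a path $\{r,r+\frac13\}$, where $r\in\Q$ has denominator exactly $3^n$. It is closed in $X_1(N)$ if $3^n\nmid N$.

\begin{lemma}\label{birch}
Let $u$ be a path of level $n$ and let $\epsilon=\pm1$. If $f$ is a newform with $L(f\otimes\chi,1)=0$ for all $\chi$ of conductor $3^n$ and parity $\epsilon$, then the integral of $f(mz)\,dz$ over $u+\epsilon\bar u$ is zero for all $m\ge1$. Consequently, if for each $\epsilon$ some closed path $u$ of level $n$ has $u+\epsilon\bar u\ne0$ in $H$, then $(N,n)$ is good.
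\end{lemma}
\begin{proof}
Let $I(a)$ be the integral over $\{a/3^n,\infty\}+\epsilon\{-a/3^n,\infty\}$, for $a$ a unit modulo $3^n$. By Birch's formula for twisted $L$-values, $I$ is orthogonal to all primitive characters. So it factors through the units modulo $3^{n-1}$, which is the first claim. The second follows because the forms $f(mz)$ of level $N$ span $S_2(\Gamma_1(N))$.
\end{proof}

For $s=\pm3^{n-1}$ let $u(s)=\{\frac1{3s},\frac{s+1}{3s}\}$, a path of level $n$. Consecutive terms of the sequence $\frac1{3s},\frac01,\frac13,\frac{s/3}{s-1},\frac{s+1}{3s}$ are Farey neighbours, and we obtain
\begin{equation}\label{short}
u(s)=-[3s,1]+[3,1]+[s-1,3]+[-3s,s-1].
\end{equation}
This depends only on $s$ modulo $N$. Using \eqref{manin} we find
\begin{equation}\label{special}
\begin{gathered}
u(3)=[2,1]-[9,1]+[-9,2],\qquad u(-3)=[4,1]-[-9,1]+[9,-4],\\
u(-1)=2[3,1]-2[-3,1].
\end{gathered}
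\end{equation}

For small $N$ we test these classes against homomorphisms $\phi:H\to\mathbb C$ that have a sign $\epsilon$ and an even character $\psi$. This means that $\phi(\bar u)=\epsilon\phi(u)$ and $\phi[ac,ad]=\psi(a)\phi[c,d]$. Put $\phi_x=\phi[x,1]$, so that $\phi_{-x}=\epsilon\phi_x$. Then $\phi[c,d]=\psi(d)\phi_{c/d}$ if $d$ is a unit, and $\phi[c,d]=-\psi(c)\phi_{-d/c}$ if $c$ is a unit. For the levels below, $c+d$ is a unit in the remaining case, so the $\phi_x$ determine $\phi$. Substitution in \eqref{manin} shows that each row of the table, with $\phi_0=\phi_1=0$, defines such a homomorphism. The class $w$ is defined in the proof of Lemma \ref{large}.
{\small
$$\begin{array}{c|c|c|l|l}
N&\psi&\epsilon&\phi_2,\ \phi_3,\ \dots,\ \phi_{\lfloor N/2\rfloor}&\text{value of }\phi\\ \hline
11&1&+&2,\ 1,\ -1,\ -2&u(-3)\mapsto-5\\
11&1&-&0,\ 1,\ 1,\ 0&u(-3)\mapsto1\\
13&2\mapsto\zeta_6&\pm&0,\ \zeta_6,\ 1,\ 1,\ 0&u(3)\mapsto\mp1\\
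14&1&+&0,\ 1,\ -1,\ -1,\ -2,\ 0&u(3)\mapsto3\\
14&1&-&0,\ 1,\ 1,\ 1,\ 0,\ 0&u(3)\mapsto1\\
15&1&+&1,\ 0,\ 0,\ 0,\ -1,\ -1&u(3)\mapsto2\\
15&1&-&0,\ 1,\ 2,\ 1,\ 1,\ 0&u(3)\mapsto2\\
16&3\mapsto i&+&1-i,\ 1-i,\ 1,\ 1+i,\ 0,\ 0,\ 0&u(-3)\mapsto2\\
16&3\mapsto i&-&0,\ 1-i,\ 1,\ 1+i,\ 1+i,\ 0,\ 0&u(-3)\mapsto2\\
17&1&+&2,\ 1,\ 0,\ 1,\ -1,\ -1,\ -2&w\mapsto4\\
18&5\mapsto\omega&+&0,\ 0,\ 0,\ 1-\omega,\ 1,\ 1-\omega^2,\ 1-\omega^2,\ 0&u(9)\mapsto\omega^2-1\\
18&5\mapsto\omega&-&0,\ 1,\ 1-\omega^2,\ 1-\omega^2,\ -\omega^2,\ \omega-\omega^2,\ 0,\ 0&u(9)\mapsto1-\omega\\
19&1&+&2,\ 2,\ 1,\ -1,\ -2,\ 0,\ 0,\ -2&w\mapsto3\\
20&3\mapsto i&+&1+i,\ 1,\ 1,\ 1,\ 1,\ i,\ 0,\ 0,\ 0&u(-3)\mapsto2\\
20&1&+&0,\ 1,\ 0,\ 0,\ -1,\ -1,\ -1,\ 0,\ 0&u(9)\mapsto2\\
20&1&-&0,\ 1,\ 1,\ 1,\ 1,\ 1,\ 0,\ 0,\ 0&u(-3)\mapsto2\\
21&1&+&1,\ 0,\ 0,\ 0,\ 0,\ 0,\ 0,\ -1,\ -1&u(-3)\mapsto1\\
21&1&-&0,\ 1,\ 0,\ 0,\ 1,\ 1,\ 2,\ 1,\ 0&u(-3)\mapsto2\\
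24&1&+&0,\ 0,\ 0,\ 0,\ 0,\ 0,\ 0,\ 1,\ 1,\ 0,\ 0&u(3)\mapsto-1\\
24&1&-&0,\ 1,\ 1,\ 2,\ 1,\ 2,\ 1,\ 1,\ 0,\ 0,\ 0&u(3)\mapsto-2
\end{array}$$}

\begin{lemma}\label{small}
The pair $(N,n)$ is good for $N=11,13,14,15,16,20,21,24$ and $n\ge2$, and for $N=18$ and $n\ge3$. For $N=15,21,24$ one can take $f$ to be the newform on $\Gamma_0(N)$.
\end{lemma}
\begin{proof}
For $N=18$ and $n\geq 3$ we have $3^{n-1}\equiv9$, so the table and Lemma \ref{birch} suffice. The first row with $N=20$ settles the sign $+$ for $(20,2)$. For the other rows with $N\ne17,18,19$ we use induction on $n$, by the usual norm relation (cf.\ \cite{MT}).

In these rows $\dim S_2(N,\psi)=1$. So on $H_1(X_1(N),\Z)$ the map $\phi$ is an eigenvector of $T_3$. For $N=11,13,14,15,16,20,21,24$, the eigenvalue $a_3$ is, up to conjugation,
$$-1,\quad 2\omega,\quad -2,\quad -1,\quad -1+i,\quad -2,\quad 1,\quad -1.$$
It is a unit at the prime $\lambda$ of $\Z[\psi]$ above $3$.

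For $N=14$ and $\epsilon=+$ we replace $\phi$ by $\phi/3$, which is still integral on closed paths. To see this, let $\log:\F_7^*\to\Z/3\Z$ send $3$ to $1$. Define a function on the cusps whose value at the endpoint of $[c,d]$ is $\log c$, $1+\log c$ or $\log d$, according as $\gcd(c,14)$ is $1$, $2$ or a multiple of $7$. Its coboundary is the tabulated $\phi$ modulo $3$.

Now each tabulated value is a unit at $\lambda$. Suppose that $\phi(u)$ is a unit for a path $u=\{r,r+\frac13\}$ of level $n$. Since $\{3r,3r+1\}=0$, we have
$$T_3u=v_0+v_1+v_2,\qquad v_j=\Bigl\{\frac{r+j}3,\frac{r+j}3+\frac19\Bigr\}.$$
The $v_j$ are closed, and $v_{j+1}-v_j$ is a difference of two paths of level $n+1$. If $\phi$ vanished modulo $\lambda$ on all paths of level $n+1$, we would get $a_3\phi(u)\equiv3\phi(v_0)\equiv0$. So $\phi$ takes a unit value at level $n+1$ as well. We conclude by Lemma \ref{birch}, whose proof also applies to $X_0(N)$ when $\psi=1$.
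\end{proof}

For the other levels we use a combinatorial test. The \emph{type} of $[c,d]$ is the unordered pair $\{c,d\}$, with each entry taken modulo $N$ and up to sign.

\begin{lemma}\label{cut}
Let $N$ be odd, let $u=\sum_j\pm[c_j,d_j]$, and let $S=-S$ be a set of residues containing all $c_j$ and $d_j$. Let $[c,d]$ be a term of $u$ whose type occurs only once. Suppose that for both $e=c+d$ and $e=c-d$ we have $e\notin S$, and that $c+e\Z$ contains a unit outside $S$. (This holds, in particular, if $e$ is a unit outside $S$.) Then $u+\bar u\ne0$ and $u-\bar u\ne0$.
\end{lemma}
\begin{proof}
Let $m(a,b)$ be the coefficient of $[a,b]$ in $u\pm\bar u$, in the free group obtained by imposing only the first relation in \eqref{manin}. The hypotheses give $c,d\ne0$ and $c\ne\pm d$, so $[c,d]$ and $[-c,d]$ are independent there. Hence $m(c,d)\ne0$.

Suppose that $u\pm\bar u=0$ in $H$. Then it is a combination of three-term relations. Their coefficients form a function $\beta$ with
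$$\beta(a,b)=\beta(-a,-b)=\beta(b,-a-b),\qquad m(a,b)=\beta(a,b)-\beta(a,b-a).$$
If $a\notin S$, then $m(a,b)=0$ for all $b$, so $\beta(a,b)$ depends only on $b$ modulo $a$. For a unit $a\notin S$ it is thus independent of $b$. Since $\beta(a,a')=\beta(a',-a-a')$, it has the same value $\beta_0$ for all such units.

More generally, if $a\notin S$ and $b+a\Z$ contains a unit $a'\notin S$, then $\beta(a,b)=\beta(a,a')=\beta_0$. This applies to $\beta(c,d)=\beta(-c-d,c)$ and to $\beta(c,d-c)=\beta(c-d,d)$. So $m(c,d)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{large}
If $N\ge17$ is prime, or $N=25,35,49$, then $(N,n)$ is good for all $n\ge2$.
\end{lemma}
\begin{proof}
We verify the condition in Lemma \ref{birch}. Congruences are modulo $N$, and $s=\pm3^{n-1}$.

Suppose first that $s\not\equiv\pm1,\pm3$ and $3s\not\equiv\pm2,\pm4$. Choose the sign of $s$ so that also $s\not\equiv2,5$. Then the type $\{1,3\}$ occurs once in \eqref{short}, and $2,4\notin S=\pm\{1,3,s-1,3s\}$. So Lemma \ref{cut} applies.

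Suppose next that $s\equiv3$, $3s\equiv2$ or $3s\equiv4$. We describe a path by its successive denominators, up to sign. In the first case we use \eqref{special}. In the other two we apply to \eqref{short} the diamond operator that multiplies all entries by $3$. We get, respectively,
$$(9,1,2,9),\qquad(6,3,9,1,6),\qquad(12,3,9,1,12).$$
Let $S$ consist of the denominators and their negatives. For $N\ne17,19$, apply Lemma \ref{cut} to the type $\{1,9\}$. We have $8,10\notin S$, and for $N=25,35$ the class $1+10\Z$ contains the unit $11\notin S$. For $N=17,19$ use instead the types $\{2,9\}$, $\{1,6\}$ and $\{1,12\}$, respectively.

There remains $s\equiv-1$. The sign $\epsilon=-1$ follows from \eqref{special} and Lemma \ref{cut} applied to $[3,1]$. For $\epsilon=1$ we need another path. Here $n\ge4$, since $3^{n-1}\ge N-1$. Choose $y=\pm3^{n-2}$ with $3y\equiv1$. The chain of Farey neighbours
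$$\frac{y+1}{9y},\quad\frac{y/9}{y-1},\quad\frac19,\quad\frac01,\quad\frac12,\quad\frac49,\quad\frac{4y/9+1}{y+2},\quad\frac{16y/9}{4y-1},\quad\frac{4y+1}{9y}$$
is a path of level $n$. Multiplying the entries by $3$, we get a class $w$ with denominators
$$(9,2,27,3,6,27,7,1,9).$$
For $N\ne17,19,35,37$, Lemma \ref{cut} applies to the type $\{1,9\}$ as before. For $N=37$ it applies to $\{2,27\}$. For $N=35$ it applies to $\{27,3\}$, since $24$ is a unit outside $S$, while $30\notin S$ and $27+30\Z$ contains the unit $17\notin S$. For $N=17,19$ the table gives $\phi(w)\ne0$.
\end{proof}

\section{Torsion over $K_\infty$ cannot contain $\Z_p$ for primes $p\ge11$}

The same argument excludes six more groups of order prime to $3$.

\begin{lemma}\label{primeto3}
Let $E$ be an elliptic curve over $K_\infty$. Then $E(K_\infty)$ has no point of prime order $N\ge11$, no point of order $N=14,16,25,35,49$, and no subgroup $\Z_2\oplus\Z_{20}$.
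\end{lemma}
\begin{proof}
Suppose otherwise, and put $N=20$ in the last case. The curve and the subgroup are defined over some $K_n$, and a point $P$ of order $N$ gives a non-cuspidal point $x\in X(K_n)$. We show that, after applying a diamond operator, $x$ satisfies the hypothesis of Lemma \ref{descent}. That hypothesis depends only on the reduction of $x$. So Lemmas \ref{descent}, \ref{small} and \ref{large} then give $x\in X(K_1)$, contradicting Theorem \ref{najman}.

For $N=11,14$, the space $\Lie(J_{\F_3})$ is a line over $\F_3$. For $N=16$ it is a line over $\F_9$, as $X$ has genus $2$ and $\langle3\rangle^2$ is the hyperelliptic involution. In these cases any non-zero tangent vector is a generator.

For the other $N$, consider the reduction of $E$ above $3$. The residue field is $\F_3$. So the prime-to-$3$ torsion has order at most $7$, $4$ or $8$ if the reduction is good, additive or non-split multiplicative, respectively. Hence $E$ is a Tate curve over the completion. Its prime-to-$3$ torsion there is an extension of a cyclic group by $\{\pm1\}\subset\mathbb G_m$.

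It follows that $\langle P\rangle\cap\mu_N$ is trivial. For odd $N$ this is clear, and for $N=20$ it holds because $(\Z_2\oplus\Z_{20})/\langle10P\rangle$ is not cyclic. So $E/\langle P\rangle$ is a Tate curve whose subgroup $\mu_N$ is $E[N]/\langle P\rangle$. Up to a diamond operator, $x$ therefore reduces to $\infty$. At $\infty$, a differential on $X_{\F_3}$ that kills $T_m\tau$ for all $m$ has zero $q$-expansion, and so is zero \cite[\S12]{DI}. Thus $\tau$ is a generator.
\end{proof}

\section{Torsion over $K_\infty$ cannot contain $\Z_{15}$, $\Z_{24}$, $\Z_{63}$ or $\Z_{81}$}

These groups, and the related non-cyclic ones, are controlled by modular curves of genus $1$. We use the following consequence of the Weil pairing. If $\ell\in\{2,3\}$, $K\supseteq K_1$ and $P\in E(K)$ has order $\ell^2m$, then
\begin{equation}\label{isog}
\Z_\ell\oplus\Z_{\ell m}\subseteq(E/\langle\ell mP\rangle)(K).
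\end{equation}
Over $K_1$, this construction identifies $X_1(3,9)$ with $X'=X_1(27)/\langle10\rangle$. The curve $X'$ is an \'etale triple cover of $X_0(27)$. It is thus an elliptic curve of conductor $27$, with $18$ cusps.

\begin{lemma}\label{rank}
An elliptic curve over $\Q$ of conductor $15$, $21$, $24$, $27$ or $36$ has rank $0$ over every $K_n$.
\end{lemma}
\begin{proof}
These curves and their twists by $-3$ have rank $0$ over $\Q$ \cite{Cr}. Let $f$ be the attached newform. The characters of conductor $3^n$ and given parity are all conjugate. By Kato's theorem, it is enough to find for each $n\ge2$ one of each parity with $L(f\otimes\chi,1)\ne0$. For conductors $15,21,24$ this is Lemma \ref{small}.

For conductors $27$ and $36$ we have $f=\eta(3z)^2\eta(9z)^2$ and $f=\eta(6z)^4$, so $f(z+\frac13)=e^{2\pi i/3}f(z)$. Hence
$$\int_r^{r+1/3}f\,dz=(e^{2\pi i/3}-1)\int_\infty^rf\,dz .$$
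For $r=2/3^n$ this is non-zero, because $r$ and $\infty$ are distinct points of the genus one curve $X'$, respectively $X_0(36)$. Lemma \ref{birch} gives a character of one parity. Multiplying it by $\chi_{-3}$ gives the other, since $f\otimes\chi_{-3}=f$.
\end{proof}

\begin{lemma}\label{mixed}
No elliptic curve over $K_\infty$ has torsion containing $\Z_{15}$, $\Z_2\oplus\Z_{12}$, $\Z_3\oplus\Z_{12}$, $\Z_6\oplus\Z_6$ or $\Z_3\oplus\Z_{21}$.
\end{lemma}
\begin{proof}
Let $C$ be one of $X_1(15)$, $X_1(2,12)$, $X_0(36)$, $X_0(21)$. These are elliptic curves of conductor $15,24,36,21$. We claim that $C(K_\infty)=C(K_1)$. By Lemma \ref{rank}, $C(K_\infty)$ is a torsion group. Since $C$ has a rational point of order $2$, the extension $\Q(C[2^\infty])/\Q$ is pro-$2$, so the $2$-primary part is defined over $K_1$.

Let $\ell$ be an odd prime. A point of order $\ell$ over an abelian field gives a rational $\ell$-isogeny, since the eigenspaces of complex conjugation are Galois stable. Such an isogeny exists only for $\ell=3$ and $X_0(36):y^2=x^3+1$. There the $3$-primary part is a $\Z[\omega]$-module not containing $C[3]$, since $\sqrt[3]4\notin K_\infty$. So it is $C[\sqrt{-3}]$, and the claim follows.

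The first two groups are now excluded by Theorem \ref{najman}. Each of the next two gives a cyclic $36$-isogeny between two quotients of the curve. But $\#X_0(36)(\F_7)=12$, so $X_0(36)(K_1)$ consists of the $12$ cusps.

Finally, let $\Z_3\oplus\Z_{21}\subseteq E(K_\infty)$. The cover $X_1(21)\to X_0(21)$ is Galois of degree $6$, so the claim gives $X_1(21)(K_\infty)=X_1(21)(K_2)$. If $Q$ is a point of order $7$, the pair $(E,Q)$ therefore has a model over $K_2$. For each $R$ of order $3$, the pair $(E,Q+R)$ is isomorphic to its conjugates over $K_2$. As $(E,Q)$ has no non-trivial automorphisms, $R$ is defined over $K_2$. So $63$ divides $\#E(K_2)_{tors}$.

The prime $19$ splits completely in $K_2$. The finite group $X_0(21)(K_1)$ contains all the cusps and injects under reduction above $19$. Hence $E$ has potentially good reduction there, and the point $Q$ forces good reduction. This contradicts the Hasse bound $\#E(\F_{19})\le28$.
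\end{proof}

\begin{lemma}\label{three}
\begin{itemize}
\item[(i)] Some elliptic curve over $K_2$ has torsion containing $\Z_3\oplus\Z_9$.
\item[(ii)] No elliptic curve over $K_\infty$ has torsion containing $\Z_9\oplus\Z_9$ or $\Z_3\oplus\Z_{27}$.
\item[(iii)] No elliptic curve over $K_2$ has a point of order $27$.
\end{itemize}
\end{lemma}
\begin{proof}
The finite group $X'(K_2)$ contains the $18$ cusps and injects into $X'(\F_{19})$, which has order $27$. So it has exactly $9$ non-cuspidal points, which proves (i). By Chou's classification \cite{Ch}, if an elliptic curve over $\Q$ has torsion of order divisible by $27$ over $\Q^{ab}$, then that order is $27$. Hence $X'(K_\infty)=X'(K_2)$.

Each subgroup $\Z_3\oplus\Z_9$ of $E(K_\infty)$ has $54$ pairs of generators, of orders $3$ and $9$, with the prescribed Weil pairing. If there are $h\ge1$ such subgroups, we get $54h/\#\mathrm{Aut}(E)\le9$. So $h=1$ and $j(E)=0$. The $3$-primary torsion of $E(K_\infty)$ is then $E[\mathfrak p^k]$ for some $k$, where $\mathfrak p=(\sqrt{-3})$, and $h=1$ forces $k=3$. This proves (ii).

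If $P\in E(K_2)$ has order $27$, then $E'=E/\langle9P\rangle$ has $j=0$, by \eqref{isog} and the previous paragraph. Let $P'$ be a preimage of $P$ under the dual isogeny. Then $[K_2(P'):K_1]\le9$ and $\Z[\omega]P'\supseteq E'[\mathfrak p^5]$. By the theory of complex multiplication, $K_2(P')$ contains the ray class field of $K_1$ modulo $\mathfrak p^5$. That field has degree $2\cdot3^4/6=27$ over $K_1$, a contradiction.
\end{proof}

By \eqref{isog}, Lemmas \ref{primeto3}, \ref{mixed} and \ref{three} also exclude $\Z_{40}$, $\Z_{24}$, $\Z_{63}$ and $\Z_{81}$.

\section{Torsion over $K_\infty$ cannot contain $\Z_{18}$}

As in \cite{N1}, the curve $X_1(18)$ is
$$C:\ y^2=x^6+2x^5+5x^4+10x^3+10x^2+4x+1 .$$
The function $t=(x^3-3x-1)/(x^2+x)$ has degree $6$ on $C$ and satisfies
\begin{equation}\label{eighteen}
\Bigl(\frac y{x^2+x}\Bigr)^2=t^2+2t+9,\qquad\Bigl(\frac{x-\omega}{x-\omega^2}\Bigr)^3=\frac{t-3\omega}{t-3\omega^2}.
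\end{equation}
The $16$ cusps are the points with $t=0,\infty,3\omega,3\omega^2$, and they are defined over $K_2$. Over $\F_{19}$, with $\omega=7$, the other values of $t$ for which $t^2+2t+9$ is a square are $3,5,6,11,12,15,17$. Among them, $(t-2)/(t-14)$ is a cube only for $t=3$. Hence $\#C(\F_{19})=22$. Let $J$ be the Jacobian of $C$.

\begin{lemma}\label{jac}
$J(K_\infty)=J(K_2)$, and this group is finite.
\end{lemma}
\begin{proof}
The variety $J$ is attached to a newform $f$ with coefficients in $\Z[\omega]$, whose character $\psi$ has order $3$ and conductor $9$. Since $\bar f=f\otimes\bar\psi$, the form $f\otimes\psi$ has rational coefficients and trivial character. It corresponds to an elliptic curve $E_0/\Q$. Over $K_2$, $J$ is isogenous to $E_0^2$. Over $K_1$, the Weil restriction of $E_0$ from $K_2$ is isogenous to $E_0\times J$. The point count above gives $a_{19}(f)=-1$.

Both $E_0$ and its twist by $-3$ have conductor dividing $162$ and $a_{19}=-1$. The only isogeny class of positive rank and conductor dividing $162$ is 162a, and it has $a_{19}=-4$ \cite{Cr}. So $E_0(K_1)$ is finite. The group $J(K_1)$ is finite by \cite[Lemma 7]{N1}, and hence so is $E_0(K_2)$. By Lemma \ref{small} and Kato's theorem, the rank of $E_0$ does not grow from $K_{n-1}$ to $K_n$ for $n\ge3$. Thus $J(K_\infty)$ is a torsion group.

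The level of $f$ and the conductor of $\psi$ have the same $3$-part. So for $\ell\neq3$, inertia at $3$ acts on the $\ell$-adic representations of $f$ through $1\oplus\psi$ \cite{Ca}. As $K_\infty/K_2$ is totally ramified, the points of $J(K_\infty)$ of order prime to $3$ are defined over $K_2$.

Let $M$ be one of the two eigenspaces of complex conjugation on $J(K_\infty)[3^\infty]$. Through the diamond operators it is a module over $\mathcal O=\Zt[\omega]$, and it embeds in $\Q_3(\omega)/\mathcal O$. So $\Gal(K_\infty/\Q)$ acts on $M$ by units of $\mathcal O$. The Frobenius at $19$ is a sixth power in this group, and it topologically generates $\Gal(K_\infty/K_2)$. Since $\mathcal O^*=\mu_6\times(1+3\mathcal O)$, it acts by some $\theta\equiv1\pmod 9$. By the Eichler--Shimura relation, $M$ is killed by $\theta^2+\theta+19\equiv3\pmod9$. So $3M=0$, and $\theta$ acts trivially.
\end{proof}

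\begin{lemma}\label{no18}
$C(K_\infty)$ consists of the $16$ cusps.
\end{lemma}
\begin{proof}
By Lemma \ref{jac}, $C(K_\infty)=C(K_2)$ injects into $C(\F_{19})$. So it has at most $6$ non-cuspidal points. Suppose that there is one, with parameter $t\in K_2$. Then $t^2+2t+9\ne0$, because $\sqrt{-2}\notin K_2$. By \eqref{eighteen}, the fibre above $t$ consists of $6$ distinct points over $K_2$.

Replacing $t$ by $9/t$ multiplies $t^2+2t+9$ by $9/t^2$. It sends $(t-3\omega)/(t-3\omega^2)$ to $\omega^2$ times its inverse, and $\omega^2$ is a cube in $K_2$. So there are non-cuspidal $K_2$-points above $9/t$ as well, which forces $t=\pm3$. But then $t^2+2t+9$ is $24$ or $12$, and neither is a square in $K_2$.
\end{proof}

\section{Torsion over $\Q(\zeta_9)$ can be $\Z_{20}$}

\begin{lemma}\label{twenty}
Let $\alpha=\zeta_9+\zeta_9^{-1}$ and $b=4\alpha(\alpha-1)$. The elliptic curve
$$y^2=x^3-(b+3)x^2+b^2x$$
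has a point of order $20$ over $K_2$.
\end{lemma}
\begin{proof}
The curve is non-singular, as $b\ne0,-1,3$. Since $b+1=(2\alpha-1)^2$, it contains
$$P=(4,\ 2b-4),\qquad Q=\bigl(-b,\ b(2\alpha-1)\sqrt{-3}\bigr).$$
The double of $(x,y)$ has first coordinate $(x^2-b^2)^2/4y^2$. So $2Q=(0,0)$, and $Q$ has order $4$. Using $\alpha^3=3\alpha-1$, we find $x(2P)=4(\alpha-1)^2\ne4$ and $x(4P)=4$. Hence $P$ has order $5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T$ be a finite subgroup of $E(K_\infty)$, and let $T_p$ be its $p$-part. By the Weil pairing, $T$ contains none of $\Z_4\oplus\Z_4$, $\Z_5\oplus\Z_5$, $\Z_7\oplus\Z_7$. By Sections 4 and 5, $T_p=0$ for $p\ge11$, and
$$T_2\subseteq\Z_2\oplus\Z_8,\qquad T_3\subseteq\Z_{27}\ \text{ or }\ T_3\subseteq\Z_3\oplus\Z_9,\qquad T_5\subseteq\Z_5,\qquad T_7\subseteq\Z_7 .$$
If $T_7\ne0$, then $T\subseteq\Z_{21}$, since $\Z_{14}$, $\Z_{35}$, $\Z_{63}$ and $\Z_3\oplus\Z_{21}$ are excluded. If $T_5\ne0$, then $T\subseteq\Z_{20}$ or $T\subseteq\Z_2\oplus\Z_{10}$, since $\Z_{15}$, $\Z_{40}$ and $\Z_2\oplus\Z_{20}$ are excluded.

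If $T=T_2\oplus T_3$ with both parts non-zero, then $T$ is $\Z_6$, $\Z_{12}$, $\Z_2\oplus\Z_6$ or $\Z_3\oplus\Z_6$, since $\Z_{18}$, $\Z_{24}$, $\Z_2\oplus\Z_{12}$, $\Z_3\oplus\Z_{12}$ and $\Z_6\oplus\Z_6$ are excluded. In every case $T$ is one of the $22$ listed groups. Over $K_2$, Lemma \ref{three} also excludes $\Z_{27}$.

It remains to realize the groups. The five groups $\Z_{20}$, $\Z_2\oplus\Z_{10}$, $\Z_3\oplus\Z_9$, $\Z_{21}$ and $\Z_{27}$ are maximal in the list, so it is enough to find them as subgroups. The first three occur over $K_2$, by Lemma \ref{twenty}, \eqref{isog} and Lemma \ref{three}. The curve 162b1 has a point of order $21$ over the real subfield of $K_2$, as found by Najman \cite{N2}. The curve 27a4 has a rational cyclic $27$-isogeny. The character of its kernel is unramified outside $3$ and has order dividing $18$, so it becomes trivial over $K_3$.

Let $T$ be one of the other $17$ groups. There is an elliptic curve over a purely transcendental extension $F$ of $K_1$ whose torsion over both $F$ and $\overline\Q F$ is $T$, namely the generic member of the classical family \cite{Ku}. Let $M$ be a common multiple of the orders of the $22$ groups. There is an $m$, depending only on $M$, such that $K_1(E[M])\cap K_\infty\subseteq K_m$ for all $E/K_1$. By Hilbert's irreducibility theorem, some specialization $E/K_1$ has the generic Galois action on $E[M]$ over $K_m$. Then $E(K_n)_{tors}=T$ for all $1\le n\le\infty$.
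\end{proof}

\noindent\textbf{Remark.}
We have not obtained the analogous classification over the fields $\Q(\zeta_{2^n})$. The factor $2$ in \eqref{lead} comes from complex conjugation. It is a unit at $3$, which is what lets us use even and odd characters separately, and this step fails at the prime $2$. Note also that the hypothesis on $\tau$ in Lemma \ref{descent} cannot be dropped: the pair $(20,2)$ is good, but the point of $X_1(20)$ given by Lemma \ref{twenty} is not defined over $K_1$.

\end{document}
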